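\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Moduli of continuity to second order]{Moduli of continuity for Gaussian fields and critical stochastic PDEs: a criterion, the constants and the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Zhang recently gave sufficient conditions, in terms of correlations of increments, for a Gaussian field to have exact uniform and local moduli of continuity. We replace them by a condition that is necessary and sufficient, and show that a multiscale correlation bound forces L\'evy's constant. For fields on $\R^N$ with logarithmically correlated gradient, we find the uniform modulus up to tight fluctuations. It is a multiple of
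$h[\sqrt{2N}\log\frac1h+\frac{N-4}{2\sqrt{2N}}\log\log\frac1h+O_\P(1)]$.
This applies, in every dimension, to the linear fractional heat equation whose solution is $C^{1-}$ in space. We compute its spatial, temporal and joint uniform moduli with their constants, and show that it is not locally nondeterministic in space.
\end{abstract}
\maketitle

\section{Introduction}

The model for all results on moduli of continuity is L\'evy's theorem for Brownian motion,
\[
\lim_{h\to0^+}\sup_{t,s\in[0,1]:\,0<|t-s|\le h}\frac{|B(t)-B(s)|}{\sqrt{|t-s|\log(1/|t-s|)}}=\sqrt2\quad\text{a.s.}
\]
It has been extended to Gaussian processes with stationary increments \cite[Chapter 7]{MR}, to elliptic Gaussian fields \cite{BJR}, and to anisotropic fields \cite{MWX,LX}. The lower bounds in the last two papers rest on strong forms of \emph{local nondeterminism} (LND), the property that
\begin{equation}\label{LND}
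\Var(X(t)\,|\,X(t_1),\dots,X(t_n))\ge C_n\min_{i\le n}\Var(X(t)-X(t_i)).
\end{equation}
One speaks of strong LND (SLND) when $C_n>0$ can be taken independent of $n$.

Let $X$ be a centered Gaussian field with continuous paths on a compact rectangle $I\subset\R^N$ with non-empty interior. For a pair $p=(t,s)\in I^2$, put $\Delta(p)=X(t)-X(s)$ and $\sigma(p)=\|\Delta(p)\|_2$. Let $\Corr(p,p')$ be the correlation of $\Delta(p)$ and $\Delta(p')$. Assume that
\begin{equation}\label{var}
\sigma(t,s)\asymp\varphi(|t-s|)\quad\text{near the diagonal,}
\end{equation}
where $\varphi$ is continuous, non-decreasing and regularly varying at $0$ of index $\theta\in[0,1]$. Fix $t_0\in I$ and set
\begin{align*}
K_1&=\lim_{h\to0^+}\sup_{0<|t-s|\le h}\frac{|X(t)-X(s)|}{\varphi(|t-s|)\sqrt{\log(1/|t-s|)}},\\
K_2&=\lim_{h\to0^+}\sup_{0<|t-t_0|\le h}\frac{|X(t)-X(t_0)|}{\varphi(|t-t_0|)\sqrt{\log\log(1/|t-t_0|)}}.
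\end{align*}
Lee and Zhang \cite{LZ} study these limits under the respective conditions
\begin{align}
\int_0^h\frac{\varphi(r)\,\d r}{r\sqrt{\log(1/r)}}&\lesssim\varphi(h)\sqrt{\log(1/h)}=o(1),\label{U}\\
\int_0^1\frac{\varphi(hr)\,\d r}{r\sqrt{\log(2/r)}}&\lesssim\varphi(h)\sqrt{\log\log(1/h)}=o(1),\label{L}
\end{align}
as $h\to0^+$. Their main theorem \cite[Theorem 1.1]{LZ} dispenses with SLND. It gives $0<K_1<\infty$ if, for some $c,a_0,\rho>0$ and all small $h$,
\begin{equation}\label{LZcond}
|\Corr((t,s),(t',s'))|\le1-c\quad\text{when }|t-s|,|t'-s'|\le h,\ |s-s'|\ge a_0h^\rho.
\end{equation}
Their Theorem 1.2 gives $0<K_2<\infty$ under a similar bound along a geometric sequence converging to $t_0$. These conditions are not necessary, and they do not determine the constants. We find the necessary and sufficient condition, then the constant, and then, in the critical case that motivated \cite{LZ}, the next term of the expansion.

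Call a sequence $(P_n)$ of sets of pairs \emph{rich} if there is $\varepsilon\in(0,1)$ such that, for infinitely many $n$, the set $P_n$ contains at least $e^{\varepsilon n}$ pairs with mutual correlations at most $1-\varepsilon$.

\begin{theorem}\label{th:iff}
Assume \eqref{var}.
\begin{enumerate}
\item[(i)] Under \eqref{U}, $K_1$ is a.s.\ a finite constant. It is positive if and only if the sequence $P_n=\{(t,s):n\le\log(1/|t-s|)<n+1\}$ is rich.
\item[(ii)] Under \eqref{L}, $K_2$ is a.s.\ a finite constant. It is positive if and only if the sequence $P_n=\{(t,t_0):n\le\log\log(1/|t-t_0|)<n+1\}$ is rich.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{LZ}. It also gives $K_1>0$ for some stationary processes that violate \eqref{LZcond} on every subinterval (Example \ref{ex}). The constant is identified by using all exponents $\rho$ at once.

\begin{theorem}\label{th:const}
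Assume \eqref{var} with $\theta>0$. Suppose that, for some unit vector $\e$ and every $\rho\in(0,1)$,
\begin{equation}\label{profile}
\limsup_{h\to0^+}\sup_{|s-s'|\ge h^\rho}\Corr\big((s+h\e,s),(s'+h\e,s')\big)\le\rho.
\end{equation}
Then
\[
\lim_{h\to0^+}\sup_{0<|t-s|\le h}\frac{|X(t)-X(s)|}{\sigma(t,s)\sqrt{\log(1/|t-s|)}}=\sqrt{2N}\quad\text{a.s.}
\]
\end{theorem}

Equality holds in \eqref{profile} when the formal gradient of $X$ is logarithmically correlated. Our most precise result concerns this case. Put
\[
\omega(h)=\sup_{t,s\in I:\,|t-s|\le h}|X(t)-X(s)|,\qquad m(T)=\sqrt{2N}\,T+\frac{N-4}{2\sqrt{2N}}\log T.
\]

\begin{theorem}\label{th:second}
Suppose there are $\kappa,C>0$ such that, for all $t\ne s$ and $t'\ne s'$ in $I$,
\begin{equation}\label{LC}
\Big|\E[\Delta(t,s)\Delta(t',s')]-\kappa^2\langle t-s,t'-s'\rangle\log\frac1D\Big|\le C|t-s||t'-s'|,
\end{equation}
where $D$ is the diameter of $\{t,s,t',s'\}$. Then
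\begin{equation}\label{first}
\lim_{h\to0^+}\sup_{0<|t-s|\le h}\frac{|X(t)-X(s)|}{|t-s|\log(1/|t-s|)}=\kappa\sqrt{2N}\quad\text{a.s.},
\end{equation}
and
\begin{equation}\label{second}
\lim_{y\to\infty}\limsup_{h\to0^+}\P\Big\{\Big|\frac{\omega(h)}{\kappa h}-m\big(\log\tfrac1h\big)\Big|>y\Big\}=0.
\end{equation}
Moreover, \eqref{LND} fails for $n=2$.
\end{theorem}

We apply these results to the equation
\begin{equation}\label{SPDE}
\partial_tu=-(-\Delta)^{\alpha/2}u+\dot W\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=0.
\end{equation}
The Gaussian noise has covariance $\Lambda_{1,2-2H}(t-s)\Lambda_{d,\ell}(x-y)$, where $1/2\le H<1$ and $0<\ell\le d$. Here $\Lambda_{n,\ell}(z)=|z|^{-\ell}$ for $\ell<n$, and $\Lambda_{n,n}=\delta$. The critical case is
\begin{equation}\label{crit}
2H\alpha=2+\ell.
\end{equation}
In this case the exact uniform modulus in space was left open in \cite{HSWX,CLX}. For $d=\ell=1$ and $\alpha\le2$, it was found up to an unidentified constant in \cite[Theorem 1.5]{LZ}, where the validity of SLND is again stated as open. We settle both questions for all parameters. Let $v_d$ be the volume of the unit ball of $\R^d$, and put
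\[
b=\begin{cases}\dfrac{\Gamma((d-\ell)/2)}{2^\ell\pi^{d/2}\Gamma(\ell/2)},&\ell<d,\\[2mm](2\pi)^{-d},&\ell=d,\end{cases}
\qquad c_H=\begin{cases}\Gamma(2H-1),&H>1/2,\\1/2,&H=1/2,\end{cases}
\]
\begin{equation}\label{constants}
\kappa^2=b\,c_Hv_d,\qquad\lambda^2=\frac{\pi d\,\kappa^2\sin(\pi H)}{2\Gamma(2/\alpha)\sin(\pi/\alpha)\sin(\pi H-\pi/\alpha)}.
\end{equation}
For $z=(t,x)$ and $z'=(s,y)$, let $\phi(z,z')=|t-s|^{1/\alpha}\vee|x-y|\sqrt{\log_+(1/|x-y|)}$.

\begin{theorem}\label{th:SPDE}
Assume \eqref{crit}. Fix $t_0>0$, $x_0\in\R^d$, and a compact rectangle $I\times J\subset(0,\infty)\times\R^d$ with non-empty interior. Then, a.s.,
\begin{align}
\lim_{h\to0^+}\sup_{x,y\in J:\,0<|x-y|\le h}\frac{|u(t_0,x)-u(t_0,y)|}{|x-y|\log(1/|x-y|)}&=\kappa\sqrt{2d},\label{Sx}\\
\lim_{h\to0^+}\sup_{t,s\in I:\,0<|t-s|\le h}\frac{|u(t,x_0)-u(s,x_0)|}{|t-s|^{1/\alpha}\sqrt{\log(1/|t-s|)}}&=\lambda\sqrt2,\label{St}\\
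\lim_{h\to0^+}\sup_{\substack{z,z'\in I\times J\\0<\phi(z,z')\le h}}\frac{|u(z)-u(z')|}{\phi(z,z')\sqrt{\log(1/\phi(z,z'))}}&=\sqrt{2(\alpha+d)(\kappa^2+\lambda^2)}.\label{Stx}
\end{align}
Furthermore, in the sense of \eqref{second},
\begin{equation}\label{S2}
\sup_{\substack{x,y\in J\\|x-y|\le h}}\frac{|u(t_0,x)-u(t_0,y)|}{\kappa h}=\sqrt{2d}\log\frac1h+\frac{d-4}{2\sqrt{2d}}\log\log\frac1h+O_\P(1).
\end{equation}
The solution satisfies LND neither in $x$ nor in $(t,x)$.
\end{theorem}

In the setting of \cite[Theorem 1.5]{LZ}, the constant in \eqref{Sx} is $\sqrt{2\Gamma(2H-1)/\pi}$.

\begin{remark}
The proofs draw on several earlier ideas. Theorem \ref{th:iff} combines the inequalities of Sudakov and Dudley. For Theorem \ref{th:const}, the one-level Slepian comparison of \cite{LZ} is replaced by a comparison with Derrida's generalized random energy model \cite{De}. The role of the line $\rho\mapsto\rho$ is known for that model \cite{BK}. For elliptic Gaussian fields, first-order laws such as \eqref{first} go back to the wavelet analysis of \cite{BJR}.

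Tightness of the maximum of scalar log-correlated fields was proved by comparison with branching walks in \cite{BZ,Ac,DRZ}, and we follow that strategy. Those theorems do not cover $\omega(h)$, which also involves a supremum over directions. The coefficient $N-4$ was found by Mallein \cite{Ma} for branching Brownian motion in $\R^N$. Our upper bound uses its analogue for branching random walks \cite{BG}. Our lower bound uses Bramson's truncated second moment method \cite{Br}, with the change of measure for Bessel processes employed in \cite{KLZ}.
\end{remark}

Section \ref{s:gen} states anisotropic versions of Theorems \ref{th:iff} and \ref{th:const}, and Section \ref{s:comp} compares our conditions with earlier ones. Section \ref{s:pre} collects tools. The general results are proved in Section \ref{s:pfgen}, Theorems \ref{th:iff}--\ref{th:second} in Section \ref{s:pfmain}, and Theorem \ref{th:SPDE} in Section \ref{s:SPDE}.

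We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Constants $c,C$ may change from line to line. We put $\log_+a=\log(a\vee e)$ and $\|Y\|_2=(\E Y^2)^{1/2}$. The coordinates of $t$ are $t^i$, and $\e_1$ is the first basis vector.

\section{General results}\label{s:gen}

\begin{assumption}\label{a:tau}
We have $\sigma\asymp\varphi(\tau)$ near the diagonal. Here $\tau:I^2\to[0,\infty)$ is continuous, symmetric and zero exactly on the diagonal. The function $\varphi$ is continuous, non-decreasing and zero only at $0$, and $\varphi(2h)\lesssim\varphi(h)$ for small $h$. There is $q>0$ such that, for $0<h\le R\le1$, the set $I$ can be partitioned into $O(h^{-q})$ sets of $\tau$-diameter at most $h$, and the ball $\{t:\tau(t,t_0)\le R\}$ into $O((R/h)^q)$ such sets.
\end{assumption}

\begin{theorem}\label{th:iff:gen}
Under Assumption \ref{a:tau}, statements (i) and (ii) of Theorem \ref{th:iff} hold with $\tau$ in place of the Euclidean distance in the definitions of $K_1$, $K_2$ and $P_n$.
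\end{theorem}

This covers the anisotropic setting $\sigma\asymp\phi(t-s):=\max_i\phi_i(|t^i-s^i|)$ of \cite[Section 2]{LZ}, with $\phi_i$ strictly increasing. One takes $\psi=\prod_i\phi_i^{-1}$, $\tau=\psi(\phi(t-s))$, $\varphi=\psi^{-1}$ and $q=1$.

\begin{assumption}\label{a:phi}
We have $\sigma(t,s)\asymp\phi(t-s)=\max_i\phi_i(|t^i-s^i|)$ near the diagonal, where $\phi_i$ is continuous, non-decreasing and regularly varying at $0$ of index $\theta_i>0$.
\end{assumption}

Put $Q=\sum_i1/\theta_i$. Given vectors $v_h$ with $\phi(v_h)\asymp h$, write $p_h(s)=(s+v_h,s)$ and
\[
L=\lim_{h\to0^+}\sup_{0<\phi(t-s)\le h}\frac{|\Delta(t,s)|}{\sigma(t,s)\sqrt{\log(1/\phi(t-s))}},\qquad
L_*=\liminf_{n\to\infty}\sup_s\frac{|\Delta(p_{e^{-n}}(s))|}{\sigma(p_{e^{-n}}(s))\sqrt n}.
\]

\begin{theorem}\label{th:const:gen}
Under Assumption \ref{a:phi}, the following hold.
\begin{enumerate}
\item[(i)] $L_*$ and $L$ are a.s.\ constant, and $L_*\le L\le\sqrt{2Q}$.
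\item[(ii)] Let $0=\rho_0<\dots<\rho_k\le1$ and $0\le r_1\le\dots\le r_{k+1}=1$. Suppose that, for small $h$ and $1\le j\le k$, we have $\Corr(p_h(s),p_h(s'))\le r_j$ whenever $\phi(s-s')\ge h^{\rho_j}$. Then
\[
L_*\ge\sum_{j=1}^k\sqrt{2Q(\rho_j-\rho_{j-1})(r_{j+1}-r_j)}.
\]
\item[(iii)] If $\limsup_{h\to0^+}\sup_{\phi(s-s')\ge h^\rho}\Corr(p_h(s),p_h(s'))\le\rho$ for all $\rho\in(0,1)$, then $L_*=L=\sqrt{2Q}$.
\end{enumerate}
\end{theorem}

Upper bounds as in (i) are standard; see \cite{LX}. The case $k=1$ of (ii) corresponds to the lower bound in \cite[Theorem 2.4]{LZ}. From the hypothesis of (iii), that case yields only half of the true constant.

\section{Comparison with earlier conditions}\label{s:comp}

Condition \eqref{LZcond} implies richness in Theorem \ref{th:iff}(i). Indeed, with $h=e^{-n}$, one can place $\asymp e^{\rho n}$ increments of length $h$ along a line at spacing $a_0h^\rho$. The hypothesis of \cite[Theorem 1.2]{LZ} is that the pairs $(t_j,t_0)$, with $|t_j-t_0|=a^{-j}$, have correlations at most $1-c$ in absolute value. It implies richness in Theorem \ref{th:iff}(ii), since $P_n$ contains $\asymp e^n$ of these pairs.

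\begin{example}\label{ex}
Let $\mathcal J\subset\N$ and $X(t)=\sum_{j\ge1}2^{-j/2}U_j(2^jt)$ on $[0,1]$. The $U_j$ are independent centered stationary Gaussian processes, with covariance $e^{-t^2}$ for $j\in\mathcal J$ and $\cos t$ otherwise. The $j$th term contributes $O(h\min\{2^jh,(2^jh)^{-1}\})$ to $\sigma^2(t+h,t)$, and it contributes $\asymp h$ if $1/2\le2^jh\le1$. Thus \eqref{var} holds with $\varphi(h)=\sqrt h$. The terms with $|j-\log_2(1/h)|>k$ carry a fraction $O(2^{-k})$ of the variance.

We claim that $K_1>0$ if and only if $\mathcal J$ is infinite. For large $j\in\mathcal J$, take increments of length $h=2^{-j}$ at spacing $\sqrt h$. Their $j$th components have correlations $o(1)$, so their own correlations are at most $1-c$. This gives richness. If $\mathcal J$ is finite, then for each $\varepsilon>0$ and large $n$, the normalized increments from $P_n$ lie within $L^2$-distance $\varepsilon$ of a space whose dimension is bounded in $n$. This excludes richness.

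Now let $\mathcal J$ be the set of squares, so that $K_1>0$. For any $k$ there are arbitrarily large $j$ with $[j-k,j+k]\cap\mathcal J=\varnothing$. The terms in this range have the common period $2\pi2^{k-j}$. An increment of length $2^{-j}$ therefore has correlation $1-O(2^{-k})$ with its translates by multiples of this period. Hence \eqref{LZcond} fails on every subinterval.
\end{example}

\begin{proposition}\label{prop:LND}
Under \eqref{LC}, for $t$ in the interior of $I$ and $h\to0^+$,
\[
\Var(X(t)\,|\,X(t+h\e_1),X(t-h\e_1))=O(h^2),\qquad\sigma^2(t\pm h\e_1,t)\sim\kappa^2h^2\log(1/h).
\]
\end{proposition}

\begin{proof}
The variances and the covariance of $\Delta(t+h\e_1,t)$ and $\Delta(t,t-h\e_1)$ all equal $\kappa^2h^2\log(1/h)+O(h^2)$. So $X(t)-\frac12[X(t+h\e_1)+X(t-h\e_1)]$ has variance $O(h^2)$.
\end{proof}

For \eqref{SPDE} under \eqref{crit}, the spatial conditional variance is at least $c\min_j|x-x_j|^2$ by \cite{CLX}. Proposition \ref{prop:LND} and Lemma \ref{lem:space} show that the order of this bound is optimal.

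\section{Preliminaries}\label{s:pre}

We use the following facts about separable centered Gaussian families \cite{AT,LT,MR}. Until Section \ref{s:SPDE}, the letter $\xi$, with or without an index, denotes a standard normal variable.

\emph{Borell's inequality.} Let $M$ be the a.s.\ finite supremum of a family with variances at most $v^2$. For $x\ge0$,
\[
\P\{|M-\E M|>x\}\le2e^{-x^2/(2v^2)},\qquad\P\{M>\operatorname{med}M+x\}\le\P\{v\xi>x\}.
\]
For $k$ such suprema it follows that $\E\max_iM_i\le\max_i\E M_i+Cv\sqrt{\log2k}$.

\emph{Finite families.} If $\|Z_i\|_2\le v$ for $i\le k$, then $\E\max|Z_i|\le v\sqrt{2\log2k}$. If $\|Z_i-Z_j\|_2\ge\delta$ for $i\ne j$, then $\E\max Z_i\ge c\delta\sqrt{\log k}$ (Sudakov).

\emph{Slepian's lemma.} If $\|Y_i\|_2=\|Z_i\|_2$ and $\|Y_i-Y_j\|_2\le\|Z_i-Z_j\|_2$ for all $i,j$, then $\sup Z$ stochastically dominates $\sup Y$.

Borell's inequality and the Borel--Cantelli lemma give the next statement.

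\begin{lemma}\label{lem:01}
If $M_n$ is the a.s.\ finite supremum of a centered Gaussian family with variances $O(1/n)$, then $M_n-\E M_n\to0$ a.s.
\end{lemma}

\begin{lemma}\label{lem:dudley}
Under Assumption \ref{a:tau}, put $f(x)=\varphi(e^{-x})$. Let $x$ be large and $z\ge1$. Suppose that, for each integer $j\ge0$, the set $S\subset I$ is covered by at most $e^{C(z+j)}$ sets of $\tau$-diameter at most $e^{-x-j}$. Then
\[
\E\sup_{p\in S^2:\,\tau(p)\le e^{-x}}|\Delta(p)|\lesssim f(x)\sqrt z+\int_0^\infty\frac{f(x+y)}{\sqrt{z+y}}\,\d y.
\]
\end{lemma}

\begin{proof}
Dudley's entropy bound \cite[Section 1.3]{AT} bounds the left side by a multiple of $\sum_{j\ge0}[f(x+j)-f(x+j+1)]\sqrt{z+j+1}$. Sum by parts and use that $f$ is non-increasing.
\end{proof}

Consider the branching random walk $(S_w)$ in $\R^N$, started at $0$, in which every particle has $2^N$ children and the steps are independent $N(0,(\log2)\,\mathrm{Id})$ vectors. Let $R_n$ be the largest Euclidean norm in generation $n$.

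\begin{lemma}[\cite{ABR,BG}]\label{lem:BRW}
The sequence $R_n-m(n\log2)$ is tight.
\end{lemma}

For $N\ge2$ this is \cite[Theorem 2.3]{BG}. The centering there is $\frac{\Psi(\gamma)}\gamma n+\frac{N-4}{2\gamma}\log n$, where $\gamma\Psi'(\gamma)=\Psi(\gamma)$. In our case $\Psi(\gamma)=(N+\gamma^2/2)\log2$ and $\gamma=\sqrt{2N}$. For $N=1$, apply \cite{ABR} to the maximum and the minimum.

\section{Proofs of general results}\label{s:pfgen}

\subsection{Proof of Theorem \ref{th:iff:gen}}

We treat (i) and (ii) together, writing $K$ for $K_1$ or $K_2$. Let $f(x)=\varphi(e^{-x})$, $k(p)=\lfloor\log(1/\tau(p))\rfloor$ and $Z(p)=\Delta(p)/f(k(p))$. Then $\|Z(p)\|_2\asymp1$. Apply Lemma \ref{lem:01} to the supremum over $P_n$ of the ratio defining $K$. It shows that $K$ is a constant in $[0,\infty]$, and that
\[
K\asymp\limsup_{n\to\infty}n^{-1/2}\,\E\sup_{P_n}|Z|.
\]
We claim that for every $\eta>0$ there is $A<\infty$ such that, for large $n$, some $P_n^*\subset P_n$ satisfies
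\begin{equation}\label{net}
\#P_n^*\le e^{An},\qquad\E\sup_{P_n}|Z|\le\E\max_{P_n^*}|Z|+\eta\sqrt n.
\end{equation}
In the proof of the claim, $\beta\ge2$ is a parameter on which the implied constants do not depend, and $n$ is large in terms of $\beta$.

\emph{Case (i).} Let $F(x)=\int_x^\infty f(y)y^{-1/2}\,\d y$. Condition \eqref{U} says that $F(x)\le Cf(x)\sqrt x=-CxF'(x)$ for large $x$. Hence $x^cF(x)$ is eventually non-increasing, with $c=1/C$. Lemma \ref{lem:dudley} with $x=z=\beta n$ gives
\[
\E\sup_{\tau(p)\le e^{-\beta n}}|\Delta(p)|\lesssim f(\beta n)\sqrt{\beta n}\lesssim F(\beta n/2)\lesssim\beta^{-c}f(n)\sqrt n.
\]
Partition $I$ into $O(e^{q\beta n})$ cells of $\tau$-diameter at most $e^{-\beta n}$. Form $P_n^*$ by choosing one element of $P_n$ in each product of two cells that meets $P_n$. The error in \eqref{net} is then $O(\beta^{-c}\sqrt n)$. Take $\beta$ large.

\emph{Case (ii).} Condition \eqref{L} reads
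\begin{equation}\label{L2}
\int_0^\infty\frac{f(x+y)}{\sqrt{y+\log2}}\,\d y\lesssim f(x)\sqrt{\log x}.
\end{equation}
By monotonicity, $f(x+z)\lesssim f(x)\sqrt{(\log x)/z}$ for $z\ge1$. For $e^n-1\le k\le e^{n+1}$, two applications with $z=\beta n/2$ give $f(k+\beta n)\lesssim f(k)/\beta$. Put $S_k=\{t:\tau(t,t_0)\le e^{-k}\}$ and
\[
W_k=\sup\{|\Delta(p)|/f(k):p\in S_k^2,\ \tau(p)\le e^{-k-\beta n}\}.
\]
Lemma \ref{lem:dudley} with $x=k+\beta n$ and $z=\beta n$, together with \eqref{L2}, gives $\E W_k\lesssim\sqrt{n/\beta}$. The variables in $W_k$ have variances $O(\beta^{-2})$, and there are at most $e^{n+1}$ values of $k$. So $\E\max_kW_k\lesssim\sqrt{n/\beta}$ by Borell's inequality. Partition each $S_k$ into $O(e^{q\beta n})$ cells of $\tau$-diameter at most $e^{-k-\beta n}$. In each cell choose, if possible, a point $t$ with $(t,t_0)\in P_n$ and $k(t,t_0)=k$. The resulting pairs satisfy \eqref{net} when $\beta$ is large.

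The claim shows that $K<\infty$. If $(P_n)$ is rich, Sudakov's inequality gives $\E\sup_{P_n}|Z|\gtrsim\varepsilon\sqrt n$ for infinitely many $n$, so $K>0$.

Suppose that $(P_n)$ is not rich, and fix $\varepsilon\in(0,1)$. For all large $n$, a maximal family $F_n\subset P_n$ with mutual correlations at most $1-\varepsilon$ has fewer than $e^{\varepsilon n}$ members. Put $Y=\Delta/\sigma$. By maximality, each $p\in P_n$ has some $\pi(p)\in F_n$ with $\|Y(p)-Y(\pi(p))\|_2\le\sqrt{2\varepsilon}$. Therefore
\[
\E\max_{P_n^*}|Z|\lesssim\E\max_{F_n}|Y|+\E\max_{P_n^*}|Y-Y\circ\pi|\lesssim1+\sqrt{\varepsilon n}+\sqrt{\varepsilon An}.
\]
Hence $K\lesssim\sqrt\varepsilon(1+\sqrt A)+\eta$. Let $\varepsilon\to0$ and then $\eta\to0$ to get $K=0$.\qed

\subsection{Proof of Theorem \ref{th:const:gen}}

The generalized inverses satisfy $\phi_i^{-1}(r)=r^{1/\theta_i+o(1)}$ as $r\to0^+$.

(i) Constancy follows from Lemma \ref{lem:01}, and $L_*\le L$ is clear. Fix $\delta>0$ and let $P_n=\{(t,s):e^{-n-1}<\phi(t-s)\le e^{-n}\}$. Partition $I$ by a grid of boxes with sides $\phi_i^{-1}(e^{-(1+\delta)n})$. At most $e^{Q(1+2\delta)n+o(n)}$ products of two boxes meet $P_n$. Choose $p^*\in P_n$ in each of them. For $p\in P_n$ in the same product as $p^*$, we have $\sigma(p)/\sigma(p^*)=1+O(e^{-\delta n})$. Lemma \ref{lem:dudley}, with $\tau=\phi$ and $\varphi(h)=h$, gives $\E\sup_p|\Delta(p)-\Delta(p^*)|\lesssim e^{-(1+\delta)n}\sqrt n$. Thus
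\[
\E\sup_{P_n}|\Delta|/\sigma\le(1+o(1))\sqrt{2Q(1+2\delta)n}.
\]
Apply Lemma \ref{lem:01} and let $\delta\to0$.

(ii) Let $a_{i,j}=\phi_i^{-1}(h^{\rho_j})$ for $j\ge1$, and let $a_{i,0}$ be a small constant. Let $G_j$ be the set of vectors whose $i$th coordinate lies in $2a_{i,j}\mathbb Z\cap[0,a_{i,j-1}/2]$ for each $i$. Then $\#G_j=h^{-Q(\rho_j-\rho_{j-1})+o(1)}$. For $w\in G_1\times\dots\times G_k$, put $s_w=s_*+w_1+\dots+w_k$, where $s_*$ is the center of $I$.

If $w$ and $w'$ first differ in the $j$th entry and $h$ is small, then $|s_w^i-s_{w'}^i|\ge a_{i,j}$ for some $i$. So $\Corr(p_h(s_w),p_h(s_{w'}))\le r_j$. With independent standard normal variables, define
\[
Z_w=\sqrt{r_1}\,\xi+\sum_{j=1}^k\sqrt{r_{j+1}-r_j}\,\xi_{w_1,\dots,w_j}.
\]
These variables have variance one, and $\E[Z_wZ_{w'}]=r_j$ for $w,w'$ as above. Apply Slepian's lemma, and then choose $w_1,w_2,\dots$ in turn, each maximizing the corresponding summand. This gives
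\[
\E\max_w\frac{\Delta(p_h(s_w))}{\sigma(p_h(s_w))}\ge\E\max_wZ_w\ge(1+o(1))\sum_{j=1}^k\sqrt{2(r_{j+1}-r_j)\log\#G_j}.
\]
Take $h=e^{-n}$ and use Lemma \ref{lem:01}.

(iii) Apply (ii) with $\rho_j=j/(k+2)$ and $r_j=(j+1)/(k+2)$. This gives $L_*\ge\sqrt{2Q}\,k/(k+2)$ for every $k$.\qed

\section{Proofs of Theorems \ref{th:iff}, \ref{th:const} and \ref{th:second}}\label{s:pfmain}

\subsection{Proofs of Theorems \ref{th:iff} and \ref{th:const}}

Theorem \ref{th:iff} is Theorem \ref{th:iff:gen} with $\tau(t,s)=|t-s|$. For Theorem \ref{th:const}, take $\phi_i=\varphi$ and $v_h=\varphi^{-1}(h)\e$, so that $Q=N/\theta$. For $\rho'>\rho$ and small $h$, the inequality $\phi(s-s')\ge h^\rho$ implies $|s-s'|\ge|v_h|^{\rho'}$. So Theorem \ref{th:const:gen}(iii) applies. The result follows because $\log(1/\phi(t-s))\sim\theta\log(1/|t-s|)$.\qed

\subsection{A branching estimate}

Points that are far apart in the dyadic tree can be close in $\R^N$. For this reason we do not derive the lower bound in \eqref{second} from Lemma \ref{lem:BRW}. We use a Cantor set of positive volume, whose gaps lead to the modified branching times
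\[
T_k=k\log2+2\log(4+k_*),\qquad k_*=k\wedge(n-k),\qquad0\le k\le n.
\]
Since $2\log(5/4)<\log2$, we have $T_{k+1}-T_k\asymp1$. Attach a standard Brownian motion $B_x$ in $\R^N$ to each leaf $x$ of the $2^N$-ary tree of depth $n$, by letting every particle split into $2^N$ independent particles at each of the times $T_0,\dots,T_{n-1}$. If the last common ancestor of $x$ and $y$ is in generation $k$, then $B_x$ and $B_y$ agree until time $T_k$ and move independently afterwards.

\begin{proposition}\label{prop:branch}
There is $c>0$ such that $\P\{\max_x|B_x(T_n)|\ge m(T_n)-1\}\ge c$ for all large $n$.
\end{proposition}

In this subsection we write $T=T_n$, $s_*=s\wedge(T-s)$ and
\[
g(s)=(4N+7)\log\frac{(1+s)(1+T-s)}{1+T},\qquad0\le s\le T.
\]
Then $g\ge0$, $g(0)=g(T)=0$, and $g(s)=(4N+7)\log(1+s_*)+O(1)$. Under $\P_u$, let $W$ be a real Brownian motion started at $u$. The reflection principle gives, for $u,j,t\ge0$,
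\begin{equation}\label{reflect}
\P_u\{W\ge0\text{ on }[0,t],\ W_t\in[j,j+1]\}\lesssim(1+u)(1+j)(1+t)^{-3/2}.
\end{equation}
It also gives the reverse bound when $u=j=1$ and $t\ge1$.

\begin{lemma}\label{lem:tube}
There is $a\ge1$, independent of $T$, such that
\[
\P_1\{g(s)\le W_s\le(a+s)/2\text{ for all }s\le T,\ W_T\in[1,2]\}\gtrsim T^{-3/2}.
\]
\end{lemma}

\begin{proof}
The event $G=\{W\ge0\text{ on }[0,T],\ W_T\in[1,2]\}$ has probability $\asymp T^{-3/2}$. Given $G$ and $W_T$, the process $W$ is a three-dimensional Bessel bridge. It can thus be realized as the norm of a Brownian bridge in $\R^3$ whose endpoints have norm at most $2$. Then $W\le2+|\beta|$, where $\beta$ is a Brownian bridge in $\R^3$ from $0$ to $0$ of length $T$.

Write $\beta_s=B_s-sB_T/T$. Since $\E\sup_{s\ge0}|B_s|/(1+s)^{2/3}<\infty$, time reversal shows that $\E\sup_s|\beta_s|/(1+s_*)^{2/3}$ is bounded in $T$. Hence, for a suitable constant $C$, the set of paths
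\[
G'=G\cap\{W_s\le C(1+s_*)^{2/3}\text{ for all }s\le T\}
\]
has probability at least $\P_1(G)/2$. By the Cameron--Martin formula,
\[
\P_1\{W-g\in G'\}=\E_1\Big[\exp\Big(-\int_0^Tg'\,\d W-\frac12\int_0^T(g')^2\,\d s\Big);G'\Big].
\]
We have $|g'|\lesssim(1+s_*)^{-1}$ and $|g''|\lesssim(1+s_*)^{-2}$. After an integration by parts, the exponent is therefore bounded on $G'$, uniformly in $T$. Finally, $W-g\in G'$ implies the event in the lemma if $a$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Put $\nu=(N-1)/2$ and $\mu=m(T)/T$. For large $n$, we have $1\le\mu\le C$ and
\begin{equation}\label{mu}
\mu^2T/2=NT+(\nu-\tfrac32)\log T+O(1).
\end{equation}
Let $R_x(s)=|a\e_1+B_x(s)|$ and $U_x(s)=a+1+\mu s-R_x(s)$, so that $U_x(0)=1$. Let $E_x$ be the event of Lemma \ref{lem:tube} with $U_x$ in place of $W$, and put $\mathcal Z=\sum_x{\bf1}_{E_x}$. On $E_x$ we have $|B_x(T)|\ge m(T)-1$. So it suffices to bound $\P\{\mathcal Z>0\}$ from below.

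Away from $0$, the process $R=R_x$ is a Brownian motion with drift $\nu/R$. By the formulas of Girsanov and It\^o, its law on positive paths over $[s,s']$, given $R(s)$, has density
\[
\Big(\frac{R(s')}{R(s)}\Big)^\nu\exp\Big(-\frac{\nu(\nu-1)}2\int_s^{s'}\frac{\d r}{R(r)^2}\Big)
\]
with respect to Wiener measure. As long as $0\le U_x(r)\le(a+r)/2$, we have $R(r)\asymp1+r$, so the integral is bounded. Removing also the drift $\mu$, we find that on such paths the law of $U_x$ has density
\begin{equation}\label{density}
\asymp\Big(\frac{1+s'}{1+s}\Big)^\nu\exp\Big(\mu(W_{s'}-W_s)-\frac{\mu^2}2(s'-s)\Big)
\end{equation}
with respect to Wiener measure. There are $2^{Nn}\asymp e^{NT}$ leaves. By Lemma \ref{lem:tube} and \eqref{mu},
\[
\E\mathcal Z\gtrsim e^{NT}T^\nu e^{-\mu^2T/2}T^{-3/2}\gtrsim1.
\]

Now let $x\ne y$ split at time $s=T_k$. Given $U_x(s)=u$, the probability of the constraints of $E_x$ on $[s,T]$ is, by \eqref{density} and \eqref{reflect},
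\[
\lesssim\Big(\frac T{1+s}\Big)^\nu e^{-\mu u-\mu^2(T-s)/2}(1+u)(1+T-s)^{-3/2}.
\]
We square this bound and integrate it over the common path on $[0,s]$, using \eqref{density} again. By \eqref{reflect} and $\mu\ge1$,
\[
\E_1\big[e^{-\mu W_s}(1+W_s)^2;\ W\ge0\text{ on }[0,s],\ W_s\ge g(s)\big]\lesssim(1+s)^{-3/2}e^{-g(s)/2}.
\]
Consequently
\[
\P(E_x\cap E_y)\lesssim T^{2\nu}(1+s)^{-\nu-3/2}(1+T-s)^{-3}e^{-\mu^2(2T-s)/2}e^{-g(s)/2}.
\]
The number of pairs that split at $T_k$ is at most $2^{N(2n-k)}\asymp e^{N(2T-s)}(1+k_*)^{2N}$. By \eqref{mu}, their total contribution to $\E\mathcal Z^2$ is
\begin{equation}\label{pairs}
\lesssim(1+k_*)^{2N}e^{-g(s)/2}\Big(\frac T{(1+s)(1+T-s)}\Big)^3\Big(\frac{(1+T)^{s/T}}{1+s}\Big)^{\nu-3/2}.
\end{equation}
The third factor is at most $1$. Concavity of the logarithm gives
\[
0\le\log(1+s)-\frac sT\log(1+T)\le\log(1+s_*),
\]
so the last factor is at most $(1+s_*)^{3/2}$. Since $1+s_*\asymp1+k_*$, the choice of $g$ makes \eqref{pairs} at most $C(1+k_*)^{-2}$. Summing over $k$ gives $\E\mathcal Z^2\le\E\mathcal Z+C$. Hence $\P\{\mathcal Z>0\}\ge(\E\mathcal Z)^2/\E\mathcal Z^2\ge c$.
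\end{proof}

\subsection{Proof of Theorem \ref{th:second}}

Condition \eqref{LC} gives $\sigma^2(t,s)\sim\kappa^2|t-s|^2\log(1/|t-s|)$ and \eqref{profile}. So \eqref{first} follows from Theorem \ref{th:const}. The failure of LND is Proposition \ref{prop:LND}.

For \eqref{second} we may assume $\kappa=1$. We may also assume $I\subset[0,1)^N$. Indeed, replacing $X(t)$ by $X(t_*+Rt)/R$ preserves \eqref{LC}, and changes the centering by $O(1)$. From now on $T=\log(1/h)$. For $p=(t,s)$, put $Y(p)=\Delta(p)/h$ and $v(p)=(t-s)/h$. We abbreviate $v=v(p)$ and $v'=v(p')$.

\medskip
\emph{Upper bound.} Choose $n$ with $2^{-n}\le h<2^{1-n}$. Fix a closed orthant, and let $P$ be the set of pairs such that $v$ lies in this orthant and $|v|\le1$. Thus $\langle v,v'\rangle\ge0$ on $P$. Index generation $n$ of the walk $(S_w)$ by the dyadic cubes $w$ of side $2^{-n}$. Let $W_w$ be continuous centered stationary Gaussian fields on $\R^{2N}$ with covariance $e^{-|z|}$. We take $X$, the walk, the fields $W_w$ and $\xi$ to be independent. Let $A^2=j\log2$, where $j$ is a large integer. For $p=(t,s)\in P$ with $s\in w$, define
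\[
Z(p)=\langle S_w,v\rangle+AW_w(p/h),\qquad\tilde Y(p)=Y(p)+a(p)\xi,
\]
where $a(p)\ge0$ makes the two variances equal. Writing
\[
\mathcal B(p,p')=\E[Y(p)Y(p')]-T\langle v,v'\rangle,
\]
we have
\[
a(p)^2=A^2+(n\log2-T)|v|^2-\mathcal B(p,p)\ge A^2-C.
\]
We check that $\|\tilde Y(p)-\tilde Y(p')\|_2\le\|Z(p)-Z(p')\|_2$ when $j$ is large. In this check the constants do not depend on $j$ or $h$.

Suppose first that $s$ and $s'$ lie in different cubes, whose last common ancestor is in generation $k$. Then $D\lesssim2^{-k}$, and \eqref{LC} gives
\[
\E[\tilde Y(p)\tilde Y(p')]\ge\langle v,v'\rangle k\log2+A^2-C\ge\langle v,v'\rangle k\log2=\E[Z(p)Z(p')].
\]

Suppose next that $s$ and $s'$ lie in the same cube, and put $\delta=|p-p'|/h\le C$. For any pairs $p_1,p_2$ formed from $t,s,t',s'$, the corresponding diameter satisfies $|v(p_2)|\le D/h\le C$. Hence \eqref{LC} gives
\[
|\mathcal B(p_1,p_2)|\lesssim|v(p_1)||v(p_2)|\big(1+|\log(D/h)|\big)\lesssim|v(p_1)|.
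\]
It follows that
\[
\mathcal B(p,p_2)-\mathcal B(p',p_2)=\mathcal B((t,t'),p_2)-\mathcal B((s,s'),p_2)=O(\delta).
\]
Therefore $\|Y(p)-Y(p')\|_2^2\le T|v-v'|^2+C\delta$, and $(a(p)-a(p'))^2\le|a(p)^2-a(p')^2|\le C\delta$. On the other hand,
\[
\|Z(p)-Z(p')\|_2^2=(n\log2)|v-v'|^2+2A^2(1-e^{-\delta})\ge T|v-v'|^2+cA^2\delta.
\]
This completes the check, and we fix $j$. By Slepian's lemma and the symmetry of $\xi$,
\[
\P\{\sup_PY>y\}\le2\P\{\sup_P\tilde Y>y\}\le2\P\{\sup_PZ>y\}.
\]

We have $\sup_PZ\le\max_w(|S_w|+\zeta_w)$, where $\zeta_w$ is the supremum of $AW_w$ over a ball of fixed radius. The $\zeta_w$ are independent of each other and of the walk. By Borell's inequality, $\zeta_w$ is stochastically dominated by $C+A|\xi|$. For each $w$, fix a descendant $w'$ in generation $n+j$ and define $\xi_w$ by $A\xi_w=\langle S_{w'}-S_w,S_w/|S_w|\rangle$. The $\xi_w$ are independent standard normal variables, independent of the first $n$ generations, and $|S_w|+A\xi_w\le|S_{w'}|$. Using the symmetry $(\xi_w)\mapsto(-\xi_w)$, we get
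\[
\P\{\sup_PZ>y\}\le\P\big\{\max_w(|S_w|+A|\xi_w|)>y-C\big\}\le2\P\{R_{n+j}>y-C\}.
\]
Summing over the orthants gives $\P\{\omega(h)/h>y\}\le2^{N+2}\P\{R_{n+j}>y-C\}$. Since $m((n+j)\log2)=m(T)+O(1)$, Lemma \ref{lem:BRW} gives the upper half of \eqref{second}.

\medskip
\emph{Lower bound.} Fix $M\in\N$, and $M$ disjoint closed cubes of side $l_0$ in the interior of $I$. Constants may now depend on $M$. Let $n$ be the largest integer with $T_n=n\log2+2\log4\le T-K$, where $K$ is a large constant.

In each cube perform $n$ steps of a Cantor construction. At step $k=0,\dots,n-1$, every cube of side $l_k$ is replaced by its $2^N$ corner cubes of side
\[
l_{k+1}=\tfrac12\big(1-(4+k_*)^{-2}\big)l_k.
\]
Then $l_k\asymp2^{-k}$ uniformly in $n$, and the gaps created at step $k$ have width $\asymp e^{-T_k}$. Identify the centers of the final cubes with the leaves of $M$ independent copies of the system $(B_x)$. For distinct leaves $x,y$, let $T(x,y)$ be their splitting time, with $T(x,y)=0$ for leaves in different copies. By construction,
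\[
\log(1/|x-y|)\le T(x,y)+C.
\]
For a unit vector $\e$ with non-negative coordinates, put
\[
Y_{x,\e}=Y(x+h\e,x),\qquad Z_{x,\e}=\langle B_x(T_n),\e\rangle.
\]
If $K$ is large, \eqref{LC} gives, for $x\ne y$,
\begin{align*}
\|Y_{x,\e}-Y_{y,\e'}\|_2^2&\ge2T-2\langle\e,\e'\rangle T(x,y)-C\\
&\ge2T_n-2\langle\e,\e'\rangle T(x,y)=\|Z_{x,\e}-Z_{y,\e'}\|_2^2.
\end{align*}
For $x=y$, the difference is the single increment $Y(x+h\e,x+h\e')$. So
\[
\|Y_{x,\e}-Y_{x,\e'}\|_2^2\ge(T-C)|\e-\e'|^2\ge T_n|\e-\e'|^2=\|Z_{x,\e}-Z_{x,\e'}\|_2^2.
\]
All variances in both families are $T+O(1)$, and those of $Z$ equal $T_n$. So there are bounded numbers $a_{x,\e},a'\ge0$ such that $Y_{x,\e}+a_{x,\e}\xi$ and $Z_{x,\e}+a'\xi$ all have the same variance, where $\xi$ is independent of both families. This does not decrease the distances in the first family, and does not change those in the second. Slepian's lemma yields, for $y>0$,
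\[
\P\{\sup Y<m(T_n)-1-2y\}\le\P\{\sup Z<m(T_n)-1\}+2\P\{C|\xi|>y\}.
\]
We have $\sup_\e Z_{x,\e}=|B_x(T_n)|$ when $B_x(T_n)$ lies in the positive orthant. By Proposition \ref{prop:branch}, symmetry and independence, the first probability on the right is at most $(1-2^{-N}c)^M$, where $c$ does not depend on $M$. Also $\omega(h)/h\ge\sup Y$ and $m(T_n)=m(T)+O(1)$. Let $h\to0$, then $y\to\infty$, and then $M\to\infty$. This gives the lower half of \eqref{second}.\qed

\section{Linear SPDEs}\label{s:SPDE}

Assume \eqref{crit}, and note that $\alpha H>1$. Let $B^H$ be the Gaussian noise on $\R$ with covariance $\Lambda_{1,2-2H}$, and put
\[
U(t)=\int_{-\infty}^te^{s-t}B^H(\d s),\qquad V(t)=\int_0^te^{s-t}B^H(\d s)=U(t)-e^{-t}U(0).
\]
The process $U$ is stationary, and direct integration shows that its variance is $c_H$. Its spectral density is proportional to $|\tau|^{1-2H}/(1+\tau^2)$. Since $\int_\R|\tau|^{2a-1}(1+\tau^2)^{-1}\d\tau=\pi/\sin(\pi a)$ for $0<a<1$, its covariance is
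\begin{equation}\label{r}
r(t)=\frac{c_H\sin(\pi H)}\pi\int_\R e^{i\tau t}\frac{|\tau|^{1-2H}}{1+\tau^2}\,\d\tau.
\end{equation}
Hence $r(t)\to0$ as $|t|\to\infty$, and
\begin{equation}\label{UV}
\|U(t+a)-U(t)\|_2+\|V(t+a)-V(t)\|_2\lesssim1\wedge a^H\qquad(t,a\ge0).
\end{equation}
The fundamental solution of \eqref{SPDE} has Fourier transform $e^{-t|\xi|^\alpha}$, and $\Lambda_{d,\ell}$ has spectral measure $b|\xi|^{\ell-d}\,\d\xi$. Rescaling time by $|\xi|^\alpha$ and using \eqref{crit}, we obtain the covariance of the mild solution:
\begin{equation}\label{cov}
\E[u(t,x)u(s,y)]=b\int_{\R^d}e^{i\xi\cdot(x-y)}\,\E[V(t|\xi|^\alpha)V(s|\xi|^\alpha)]\,\frac{\d\xi}{|\xi|^{d+2}}.
\end{equation}
We work with the continuous version of $u$. All estimates below are uniform for times in a compact subset of $(0,\infty)$.

\subsection{Covariances of increments}

\begin{lemma}\label{lem:space}
The field $u(t,\cdot)$ satisfies \eqref{LC} on $J$, with $\kappa$ as in \eqref{constants}.
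\end{lemma}

\begin{proof}
By \eqref{cov}, \eqref{UV} and $\|V(a)\|_2^2=c_H+O(e^{-a})$, the spectral density of $u(t,\cdot)$ is $bc_H|\xi|^{-d-2}{\bf1}_{\{|\xi|>1\}}+f_t(\xi)$, where $\int|\xi|^2|f_t(\xi)|\,\d\xi\le C$. So $\gamma(z)=\|u(t,z)-u(t,0)\|_2^2$ differs from $2bc_HF(z)$ by a $C^2$ function with locally bounded Hessian, where
\[
F(z)=\int_{\R^d}\Big(1-\cos(\xi\cdot z)-\tfrac12(\xi\cdot z)^2{\bf1}_{\{|\xi|\le1\}}\Big)\frac{\d\xi}{|\xi|^{d+2}}.
\]
Rotation and scaling give $F(z)=|z|^2[F(\e_1)+\frac12v_d\log(1/|z|)]$. Thus, on bounded sets,
\[
\nabla^2\gamma(z)=2\kappa^2\log(1/|z|)\,\mathrm{Id}+O(1)\qquad(z\ne0).
\]
Consider the pairs $(x+a,x)$ and $(x'+a',x')$, with $a,a'\ne0$, and put $z=x-x'+qa-q'a'$. The covariance of the two increments is
\[
\frac12\int_0^1\!\!\int_0^1\langle a,\nabla^2\gamma(z)a'\rangle\,\d q\,\d q'=\kappa^2\langle a,a'\rangle\int_0^1\!\!\int_0^1\log\frac1{|z|}\,\d q\,\d q'+O(|a||a'|).
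\]
If the segments meet, this formula is justified by replacing $|z|^2$ with $|z|^2+\varepsilon$ in $|z|^2\log(1/|z|)$ and using dominated convergence.

It remains to see that $0\le\iint\log(D/|z|)\,\d q\,\d q'\le C$. We always have $|z|\le D$. If $|a|,|a'|\le D/4$, then $|z|\ge D/2$. Otherwise we may assume $|a|>D/4$. Then for each $q'$ there is $q_0\in\R$ with $|z|\ge D|q-q_0|/4$, and $\int_0^1\log(4/|q-q_0|)\,\d q\le C$.
\end{proof}

For $z=(t,x)$, write
\[
\mathsf T_h(z)=u(t+h^\alpha,x)-u(t,x),\qquad\mathsf S_y(z)=u(t,x+y)-u(t,x).
\]
Put $\phi_2(r)=r\sqrt{\log_+(1/r)}$.

\begin{lemma}\label{lem:joint}
Fix $\rho\in(0,1)$. As $h\to0^+$, uniformly in $z=(t,x)$ and $z'=(t',x')$:
\begin{enumerate}
\item[(i)] $|\E[\mathsf T_h(z)\mathsf S_y(z')]|\lesssim h|y|$ for all $y$.
\item[(ii)] $\|\mathsf T_h(z)\|_2\sim\lambda h$. If $\phi(z,z')\ge h^\rho$, then $\E[\mathsf T_h(z)\mathsf T_h(z')]=o(h^2)$.
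\item[(iii)] If $\phi_2(|y|)=h$ and $\phi(z,z')\ge h^\rho$, then $|\E[\mathsf S_y(z)\mathsf S_y(z')]|\le(\rho+o(1))\kappa^2h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a uniform form of the Riemann--Lebesgue lemma. Suppose that $q\mapsto k_q$ is continuous from $\R$ to $L^1(\R^d)$ and tends to $0$ at infinity. Then its range is relatively compact, and so
\begin{equation}\label{RL}
\int e^{i\eta\cdot w}k_q(\eta)\,\d\eta\to0\quad\text{as }|q|+|w|\to\infty.
\end{equation}
Note also that $\phi(z,z')\ge h^\rho$ implies $|t-t'|^{1/\alpha}\vee|x-x'|\ge h^{\rho+o(1)}$.

(i) By \eqref{cov} and \eqref{UV}, the covariance is bounded in absolute value by
\[
C|y|\int(1\wedge|h\xi|^{\alpha H})|\xi|^{-d-1}\,\d\xi\lesssim h|y|.
\]
The integral converges because $\alpha H>1$.

(ii) Use \eqref{cov} and substitute $\xi=\eta/h$. By \eqref{UV}, the integrand is dominated by the integrable function $C(1\wedge|\eta|^{2+\ell})|\eta|^{-d-2}$. For each $\eta\ne0$, replacing $V$ by $U$ changes it by $o(1)$, uniformly in $z,z'$. Dominated convergence gives
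\[
h^{-2}\E[\mathsf T_h(z)\mathsf T_h(z')]=\int e^{i\eta\cdot w}k_q(\eta)\,\d\eta+o(1),
\]
where $q=(t-t')/h^\alpha$, $w=(x-x')/h$ and
\[
k_q(\eta)=b\big[2r(q|\eta|^\alpha)-r((q+1)|\eta|^\alpha)-r((q-1)|\eta|^\alpha)\big]|\eta|^{-d-2}.
\]
The same domination shows that \eqref{RL} applies. This proves the second assertion. For the first, polar coordinates give
\[
\int k_0(\eta)\,\d\eta=\frac{2b\,d\,v_d}\alpha\int_0^\infty\frac{r(0)-r(t)}{t^{1+2/\alpha}}\,\d t.
\]
Insert \eqref{r}, and use
\[
\int_0^\infty\frac{1-\cos\tau t}{t^{1+2/\alpha}}\,\d t=\frac{\pi|\tau|^{2/\alpha}}{2\Gamma(1+2/\alpha)\sin(\pi/\alpha)},\qquad
\int_\R\frac{|\tau|^{1-2H+2/\alpha}}{1+\tau^2}\,\d\tau=\frac\pi{\sin(\pi H-\pi/\alpha)}.
\]
The result is $\lambda^2$.

(iii) By isotropy we may take $y=|y|\e_1$. Let $n=\lfloor\log(1/h)\rfloor$, so that $n|y|^2\sim h^2$. The covariance is
\[
b\int e^{i\xi\cdot(x-x')}|e^{i\xi\cdot y}-1|^2\,\E[V(t|\xi|^\alpha)V(t'|\xi|^\alpha)]\,|\xi|^{-d-2}\,\d\xi.
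\]
The region $|\xi|\le1$ contributes $O(|y|^2)$, and the region $|\xi|>e^n$ contributes $O(|y|^2\log n)$. In between, replacing $V$ by $U$ and $|e^{i\xi\cdot y}-1|^2$ by $(\xi\cdot y)^2$ costs $O(|y|^2)$. Up to $o(h^2)$, the covariance is therefore
\[
|y|^2\sum_{j=0}^{n-1}\Phi\big(e^{\alpha j}(t-t'),e^j(x-x')\big),
\]
where
\[
\Phi(q,w)=b\int_{1<|\eta|\le e}e^{i\eta\cdot w}(\eta\cdot\e_1)^2\,r(q|\eta|^\alpha)\,\frac{\d\eta}{|\eta|^{d+2}}.
\]
We have $|\Phi|\le bc_Hv_d=\kappa^2$. For any $\rho'>\rho$, the terms with $j\ge\rho'n$ are uniformly $o(1)$ by \eqref{RL}. So the sum is at most $(\rho'+o(1))\kappa^2n$ in absolute value. Let $\rho'\downarrow\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th:SPDE}}

Lemma \ref{lem:space} and Theorem \ref{th:second} give \eqref{Sx}, \eqref{S2} and the failure of LND in $x$. Hence LND also fails in $(t,x)$.

By Lemma \ref{lem:joint}(ii), the process $u(\cdot,x_0)$ has $\sigma(t,s)\sim\lambda|t-s|^{1/\alpha}$, and the left side of \eqref{profile} is $0$. Theorem \ref{th:const} gives \eqref{St}.

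For \eqref{Stx}, write $u(t+h^\alpha,x+y)-u(t,x)=\mathsf T_h(t,x+y)+\mathsf S_y(t,x)$. Lemmas \ref{lem:space} and \ref{lem:joint} show that, as $\phi(z,z')\to0$,
\begin{equation}\label{jointvar}
\|u(z)-u(z')\|_2^2=\lambda^2|t-t'|^{2/\alpha}+\kappa^2\phi_2(|x-x'|)^2+o(\phi(z,z')^2).
\end{equation}
Thus Assumption \ref{a:phi} holds with $Q=\alpha+d$. The coordinatewise gauge in that assumption is comparable to $\phi(z,z')$ and does not exceed it. The right side of \eqref{jointvar} is at most $(\kappa^2+\lambda^2+o(1))\phi(z,z')^2$. So Theorem \ref{th:const:gen}(i) gives the upper bound in \eqref{Stx}.

For the lower bound, take $v_h=(h^\alpha,\phi_2^{-1}(h)\e_1)$. Then $\phi(z+v_h,z)=h$, and the corresponding increments have variance $(\kappa^2+\lambda^2+o(1))h^2$. By Lemma \ref{lem:joint}, two of them based at points with $\phi(z,z')\ge h^\rho$ have correlation at most
\[
\frac{\rho\kappa^2}{\kappa^2+\lambda^2}+o(1)\le\rho+o(1).
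\]
Theorem \ref{th:const:gen}(iii) gives $L_*=\sqrt{2(\alpha+d)}$. The limit in \eqref{Stx} is at least $L_*\sqrt{\kappa^2+\lambda^2}$, and the proof is complete.\qed

\end{document}
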